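\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\cell}{\mathbf{c}}
\DeclareMathOperator{\bk}{bk}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lch}{lch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
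\title{Steinberg's theorem for the affine Robinson--Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chmutov, Pylyavskyy and Yudovina constructed a map $\Psi$ from triples $(P,Q,\rho)$, consisting of two tabloids and a weight, onto the extended affine symmetric group, and showed that its fibers are Weyl group orbits. We prove that, for every shape, $\Psi$ computes the generic relative position of two components of an affine Springer fiber. This was known for rectangular shapes. It follows that Lusztig's $S$-cells are the two-sided Kazhdan--Lusztig cells in affine type $A$. We also determine exactly which affine Springer fibers give a whole cell. The Weyl group symmetry turns out to be a renumbering of eigenspaces. Finally, we give a formula for $\Psi$ that involves no matrix-ball steps, extend it to a Greene-type theorem, and prove the description of affine growth diagrams by Jordan types conjectured by Huang and Zhang.
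\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Springer fibers and cells}
Two flags have a relative position, which is an element of the Weyl group. Two irreducible components of a Springer fiber therefore have a generic relative position. The positions obtained from one Springer fiber form an \emph{$S$-cell}. The partition of the Weyl group into $S$-cells resembles its partition into two-sided Kazhdan--Lusztig cells, although the two differ in general.

\subsection{Type $A$}
For a nilpotent matrix of Jordan type $\lambda$, the components of the Springer fiber are indexed by standard tableaux of shape $\lambda$. Steinberg \cite{St} proved that the relative position of two components is the permutation which the Robinson--Schensted correspondence attaches to the two tableaux; see also \cite{vL}. So in the symmetric group the two partitions agree.

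\subsection{Affine type $A$}
The cells of the affine symmetric group were found by Shi \cite{Shi} and Lusztig \cite{Lu85}. The Affine Matrix-Ball Construction (AMBC) of Chmutov, Pylyavskyy and Yudovina \cite{CPY} describes them through a bijection $w\mapsto(P,Q,\rho)$, where $P,Q$ are tabloids and $\rho$ is a dominant weight. The inverse extends to a map $\Psi$ defined for all weights, and the fibers of $\Psi$ are orbits of a Weyl group.

Affine Springer fibers were introduced in \cite{KL}, and affine $S$-cells in \cite{Lu96}. Finkelberg, Kazhdan and Varshavsky \cite{FKV} proved conjectures of Lusztig linking the two. Lawton \cite{Law} had earlier identified a related partition, into $\widetilde S$-cells, with the partition into two-sided cells.

The closest work to ours is by Boixeda Alvarez, Ying and Yue \cite{BYY}. They proved that $\Psi$ computes relative positions for homogeneous operators of \emph{rectangular} type. Their proof rests on the finiteness of Knuth classes, which fails for other shapes \cite{CLP}. The general comparison of $S$-cells with two-sided cells is listed as open in \cite{BYY} and by Huang and Zhang \cite{HZ}. Boixeda Alvarez and Hoang \cite{BH} recently showed, for all shapes, that the number of components up to translation equals the number of left cells, and they state the geometric interpretation of AMBC as an expectation.

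\subsection{Goals}

\subsubsection*{Goal A}
\emph{Prove the affine Steinberg theorem for all shapes, under the weakest possible hypothesis on the operator.}

Theorem \ref{thm:main} does this for every \emph{minimal} operator, over any algebraically closed field. Over $\CC$, Theorem \ref{thm:converse} shows that, up to adding a scalar, no other regular semisimple topologically nilpotent operator produces a whole two-sided cell.

\subsubsection*{Goal B}
\emph{Explain why $\Psi$ is defined on all weights and why it has a Weyl group symmetry.}

Every weight, dominant or not, comes from a pair of components. The labels of the components depend on a numbering of the eigenspaces, and the Weyl group changes this numbering (Corollary \ref{cor:weyl}).

\subsubsection*{Goal C}
\emph{Compute $\Psi$ without running the backward algorithm.}

Theorem \ref{thm:formula} expresses the rank function of $\Psi(P,Q,\rho)$, and all Greene invariants of its quadrants, as maxima over sets of rows of the tabloids. Theorem \ref{thm:jordan} identifies these invariants with Jordan types, as conjectured in \cite{HZ}.

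\subsection{Paper parts}
Part 1 gives the definitions and the results, and Part 2 proves them. The proof of the main theorem has three steps. A torus action shows that the relative position does not depend on the operator. A linear-algebra reading of the backward step bounds it from above by $\Psi$. Finally we construct an operator for which the bound is attained.

\subsection{Notational preliminaries}
Fix $n\geq1$, and write $[k]=\{1,\dots,k\}$. The extended affine symmetric group $\W$ consists of the bijections $w:\Z\to\Z$ with $w(i+n)=w(i)+n$. A \emph{partial permutation} is an injection with the same property, defined on a union of residue classes. Its \emph{balls} are the pairs $(i,w(i))$, and they form the set $\B_w$. We use matrix coordinates, so $(i,j)$ is in row $i$ and column $j$. The \emph{translates} of $c$ are the pairs $c+k(n,n)$, $k\in\Z$.

We write $c<c'$ if $c$ is strictly northwest of $c'$, that is, smaller in both coordinates. Chains and antichains refer to this order. A \emph{stream} is a nonempty partial permutation whose balls form a chain, and its \emph{flow} is its number of translation classes. The \emph{width} of $w$ is the largest flow of a stream inside $\B_w$, or $0$ if $w$ is empty.

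A numbering $d:\B_w\to\Z$ is \emph{monotone} if $c<c'$ implies $d(c)<d(c')$. It is \emph{proper} if, in addition, for each ball $c'$ there is a ball $c<c'$ with $d(c)=d(c')-1$. It has \emph{period} $m$ if $d(c+(n,n))=d(c)+m$.

The \emph{$(i,j)$-quadrant} of $w$ is the finite set of balls in rows $\leq i$ and columns $>j$. Its size is denoted $N_w(i,j)$, and the function $N_w$ determines $w$. Its Robinson--Schensted shape is denoted $\sh_w(i,j)$. By Greene's theorem \cite{Gr}, the first $k$ parts of $\sh_w(i,j)$ add up to the largest size of a union of $k$ chains in the quadrant.

\part{Statements.}

\section{Backward algorithm}

\subsection{The backward step}\label{sec:bk}
We recall what we need from \cite[\S\S4, 13.1, 16.2]{CPY}. Let $w$ be a partial permutation. Let $S$ be a stream which shares no row or column with $w$, and whose flow $m$ is at least the width of $w$. List the balls of $S$ in increasing order as $S^{(k)}=(a_k,b_k)$, $k\in\Z$. For $c\in\B_w$ put
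\[
d_0(c)=\max\{k: S^{(k)}<c\},\qquad d(c)=\min_{c=c_0<c_1<\dots<c_s}\bigl(d_0(c_s)-s\bigr),
\]
where the minimum is over chains in $\B_w$. This $d$ is the \emph{backward numbering}. A ball is \emph{terminal} if $d(c)=d_0(c)$.

For each $k$, let $(i_1,j_1),\dots,(i_p,j_p)$ be the balls numbered $k$, from north to south; possibly $p=0$. With $i_0=a_k$ and $j_{p+1}=b_k$ we have $i_0<\dots<i_p$ and $j_1>\dots>j_{p+1}$. The pairs
\[
(i_s,j_{s+1}),\qquad 0\leq s\leq p,
\]
taken over all $k$, are the balls of a partial permutation $\bk_S(w)$. The \emph{induced numbering} $\tilde d$ gives the displayed balls the number $k$. The following facts are from \cite{CPY}.
\begin{itemize}
\item[(B1)] $d$ is finite and monotone, has period $m$, and satisfies $d\leq d_0$.
\item[(B2)] Every ball $c$ starts a chain $c=c_0<\dots<c_s$ with $d(c_r)=d(c)+r$ and $c_s$ terminal. (Any chain attaining the minimum will do.)
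\item[(B3)] $\tilde d$ is proper of period $m$, and $\bk_S(w)$ has width $m$.
\end{itemize}

\subsection{The map}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a sequence of positive integers with sum $|\lambda|\leq n$. A \emph{tabloid} $T$ of shape $\lambda$ is a sequence of disjoint sets $T_q$ of residues modulo $n$ with $|T_q|=\lambda_q$.

Suppose $\lambda$ is a partition, $P$ and $Q$ have shape $\lambda$, and $\rho\in\Z^\ell$. List the integers with residues in $Q_q$ as $\dots<i_0\leq0<i_1<\cdots$, and those with residues in $P_q$ as $\dots<j_0\leq0<j_1<\cdots$. Let $S_q$ be the stream with balls $(i_k,j_{k+\rho_q})$. Then
\[
\Psi(P,Q,\rho)=\bk_{S_1}\bk_{S_2}\cdots\bk_{S_\ell}(\varnothing).
\]
Let $\Omega$ be the set of all triples with $|\lambda|=n$. Viewing residues as elements of $[n]$, define the \emph{local charge} $\lch_q(T)=\max_{0\leq j\leq n}\bigl(|T_{q+1}\cap[j]|-|T_q\cap[j]|\bigr)$.

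\begin{thm}[{\cite[\S\S5, 6]{CPY}, \cite[Theorem 5.10]{CLP}}]\label{thm:CPY}
The map $\Psi:\Omega\to\W$ is onto. Two triples have the same image if and only if they have the same $P$ and $Q$, and their weights are connected by the reflections
\begin{equation}\label{eq:refl}
(\rho_q,\rho_{q+1})\mapsto(\rho_{q+1}-r,\ \rho_q+r),\qquad r=\lch_q(P)-\lch_q(Q),
\end{equation}
taken over the $q$ with $\lambda_q=\lambda_{q+1}$.
\end{thm}

AMBC selects the dominant triple in each fiber. The left cells of $\W$ are the fibers of $w\mapsto Q$, and the right cells are the fibers of $w\mapsto P$. The two-sided cell $\cell_\lambda$ consists of the $w$ whose tabloids have shape $\lambda$ \cite{Shi,Lu85,CPY}.

\subsection{Lifted tabloids}
It is convenient to split the weight between the two tabloids.

\begin{defn}
A \emph{lifted tabloid} of shape $\lambda$ is a map $\alpha=(\alpha_1,\dots,\alpha_\ell):\Z\to\Z^\ell$ such that $\alpha(i+n)=\alpha(i)+\lambda$, and each $\alpha(i)-\alpha(i-1)$ is zero or a standard basis vector. Row $q$ of its tabloid $T(\alpha)$ consists of the residues of those $i$ with $\alpha_q(i)>\alpha_q(i-1)$.
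\end{defn}

Thus $\alpha$ amounts to the pair $(T(\alpha),\alpha(0))$. When $\lambda$ is a partition we write
\[
\Psi(\alpha,\beta)=\Psi\bigl(T(\beta),\,T(\alpha),\,\alpha(0)-\beta(0)\bigr).
\]
In these terms the balls of $S_q$ are the pairs $\bigl(\min\{i:\alpha_q(i)\geq k\},\ \min\{j:\beta_q(j)\geq k\}\bigr)$, $k\in\Z$.

\section{Affine Springer fibers}

\subsection{Flags}
Let $\Bbbk$ be an algebraically closed field, let $F=\Bbbk((t))$ with valuation $\val$, and let $V$ be an $F$-vector space of dimension at most $n$. A \emph{flag} is an increasing sequence $L=(L_i)_{i\in\Z}$ of $\Bbbk[[t]]$-lattices in $V$ with $tL_i=L_{i-n}$ and $\dim L_i/L_{i-1}\leq1$. For $\dim V=n$ the flags form the affine flag variety of $GL_n$. We allow smaller $V$ for the sake of induction.

By the Bruhat decomposition, any two flags $L,M$ have an \emph{adapted basis}. This is a family $(e_c)_{c\in\B_w}$, where $w$ is a partial permutation with $\dim V$ translation classes of balls, such that
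\[
te_c=e_{c-(n,n)},\qquad e_{(i,j)}\in(L_i\setminus L_{i-1})\cap(M_j\setminus M_{j-1}).
\]
Every vector is uniquely a $t$-adically convergent $\Bbbk$-combination of the $e_c$, and spans are always meant in this sense. The lattice $L_i$ is spanned by the balls in rows $\leq i$, and $M_j$ by the balls in columns $\leq j$. Hence
\begin{equation}\label{eq:rank}
N_w(i,j)=\dim L_i/(L_i\cap M_j).
\end{equation}
So $w$ is unique; it is the \emph{relative position} $\pos(L,M)$. For irreducible varieties of flags $X,Y$, we write $\pos(X,Y)$ for its value on a dense open subset of $X\times Y$.

For a topologically nilpotent operator $\gamma$ on $V$, the \emph{affine Springer fiber} $\Fl_\gamma$ consists of the flags with $\gamma L_i\subseteq L_i$ for all $i$. Such a flag satisfies $\gamma L_i\subseteq L_{i-1}$.

\subsection{Minimal operators}
\begin{defn}
An operator $\gamma$ is \emph{minimal of type $\lambda$} if its characteristic polynomial is a product $\chi_1\cdots\chi_\ell$ of Eisenstein polynomials with $\deg\chi_q=\lambda_q$, and $\chi_p(0)\not\equiv\chi_q(0)\pmod{t^2}$ whenever $p\neq q$ and $\lambda_p=\lambda_q$.
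\end{defn}

Adding a scalar from $t\Bbbk[[t]]$ to $\gamma$ does not change $\Fl_\gamma$. Up to such scalars, the minimal operators over $\CC$ form the minimal root valuation strata of \cite{FKV}. They include the generic elements of $e+t\,\mathfrak{gl}_n[[t]]$ for $e$ nilpotent of Jordan type $\lambda$; see \cite[\S2]{BH}.

Put $K=\Bbbk((x))$ and $O=\Bbbk[[x]]$, with valuation $\ord$. We call the spaces $V_q=\ker\chi_q(\gamma)$ the \emph{eigenspaces}. Since $\chi_q$ is Eisenstein, the choice of a nonzero vector identifies $V_q$ with $K$, in such a way that $\gamma$ acts by $x$ and $t$ acts by a series $f_q(x)$ of order $\lambda_q$. The condition on the constant terms says that
\begin{equation}\label{eq:minimal}
\ord(f_p-f_q)=\min(\lambda_p,\lambda_q)\qquad(p\neq q).
\end{equation}
A \emph{framing} of $\gamma$ is a numbering of the eigenspaces together with such identifications. It gives $V=K^\ell$, and $\gamma$-stable lattices become $O$-lattices. We write $\pr_q$ and $\pr_I$ for the coordinate projections. The \emph{label} of $L\in\Fl_\gamma$ is the lifted tabloid $\alpha$ defined by
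\[
\pr_q\bigl(L_i\cap(V_q\oplus\dots\oplus V_\ell)\bigr)=x^{-\alpha_q(i)}O .
\]
Let $X_\alpha$ be the locally closed set of flags with label $\alpha$.

\begin{prop}\label{prop:components}
Each $X_\alpha$ is irreducible of dimension $\sum_{p<q}\min(\lambda_p,\lambda_q)$. The map $\alpha\mapsto\overline{X_\alpha}$ is a bijection from the lifted tabloids of shape $\lambda$ to the irreducible components of $\Fl_\gamma$.
\end{prop}

This is an instance of the reduction to a Levi subgroup in \cite[\S5]{KL}; compare \cite{BH}. We include a proof in Section \ref{sec:ext}.

\subsection{Relative position}
The following is our main result.

\begin{thm}\label{thm:main}
Let $\lambda$ be any partition with $|\lambda|\leq n$, and let $\gamma$ be any framed minimal operator of type $\lambda$. For all lifted tabloids $\alpha,\beta$ of shape $\lambda$,
\[
\pos(X_\alpha,X_\beta)=\Psi\bigl(T(\beta),\,T(\alpha),\,\alpha(0)-\beta(0)\bigr).
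\]
\end{thm}

It is proved in Section \ref{sec:mainproof}. The group $\Z^\ell$ acts on $\Fl_\gamma$ by diagonal powers of $x$, and this action translates the labels. So pairs of components modulo $\Z^\ell$ are the same thing as triples $(P,Q,\rho)$ of shape $\lambda$, and under this identification $\pos$ is $\Psi$. Together with Theorem \ref{thm:CPY} this gives the following.

\begin{cor}\label{cor:cells}
Let $|\lambda|=n$. The relative positions of pairs of components of $\Fl_\gamma$ form the two-sided cell $\cell_\lambda$. Those with first component $\overline{X_\alpha}$ form the left cell of $T(\alpha)$. Those with second component $\overline{X_\beta}$ form the right cell of $T(\beta)$.
\end{cor}

To pass to $SL_n$, keep only the labels with $\sum_q\alpha_q(0)=0$.

\subsection{Varying the operator}
Here $\Bbbk=\CC$. Fix flags $L,M$ in position $w$ and an adapted basis. Let $\n_w$ be the space of operators $y$ with $yL_i\subseteq L_{i-1}$ and $yM_j\subseteq M_{j-1}$ for all $i,j$. These are the operators
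\[
ye_{c'}=\sum_{c<c'}y_{c,c'}\,e_c
\]
with arbitrary translation invariant coefficients $y_{c,c'}\in\CC$. A property holds for \emph{generic} $y$ if it holds off the zero set of some nonzero polynomial in finitely many coefficients.

\begin{thm}\label{thm:generic}
If $w\in\cell_\lambda$, then a generic element of $\n_w$ is minimal of type $\lambda$.
\end{thm}

Thus the $S$-cells of affine type $A$ are the two-sided cells, whether one describes them by positions of components or by the type of a generic element of $\n_w$. The next theorem shows that minimality cannot be relaxed.

\begin{thm}\label{thm:converse}
Let $\gamma\in\mathfrak{gl}_n(\CC((t)))$ be regular semisimple and topologically nilpotent, and let $\lambda$ be a partition of $n$. The following are equivalent.
\begin{enumerate}
\item The set of relative positions of pairs of components of $\Fl_\gamma$ equals $\cell_\lambda$.
\item This set contains $\cell_\lambda$.
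\item For some $z\in\CC$, the operator $\gamma+zt$ is minimal of type $\lambda$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{sec:converse}. We do not determine which positions occur for the remaining operators.

\section{Weyl group action}

\begin{defn}
Let $\alpha$ be a lifted tabloid of shape $\lambda$ with $\lambda_q\geq\lambda_{q+1}$. Put
\[
\varepsilon(i)=\max_{j\geq i}\bigl(\alpha_{q+1}(j)-\alpha_q(j)\bigr).
\]
The maximum is attained with $j<i+n$. Define $R_q\alpha$ by replacing $(\alpha_q,\alpha_{q+1})$ with $(\alpha_q+\varepsilon,\ \alpha_{q+1}-\varepsilon)$.
\end{defn}

This operation is well known. It is a periodic Pitman transform (compare \cite{CGS}), and a form of the combinatorial $R$-matrix with its energy function \cite{NY}.

\begin{prop}\label{prop:swap}
Let $\gamma$ be a framed minimal operator with $\lambda_q\geq\lambda_{q+1}$, where $\lambda$ need not be a partition. If the numbers of $V_q$ and $V_{q+1}$ are exchanged, the component labeled $\alpha$ receives the label $R_q\alpha$.
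\end{prop}

The proof is in Section \ref{sec:two}.

\begin{ex}
Let $n=3$ and $\lambda=(2,1)$, and let $\alpha(0),\dots,\alpha(3)$ be $(0,0),(1,0),(2,0),(2,1)$. Then $X_\alpha$ is the affine line of flags
\[
L_0=O^2,\qquad L_1=x^{-1}O\oplus O,\qquad L_2=L_1+\Bbbk\,(x^{-2},zx^{-1}),\qquad z\in\Bbbk .
\]
Two distinct points are in position $[w(1),w(2),w(3)]=[1,3,2]$, which is $\Psi(\alpha,\alpha)$. The values of $R_1\alpha$ are $(0,0),(0,1),(1,1),(1,2)$. Their first coordinates record $\pr_2L_i$ for $z\neq0$.
\end{ex}

\begin{cor}\label{cor:weyl}
If $\lambda$ is a partition and $\lambda_q=\lambda_{q+1}$, then $\Psi(R_q\alpha,R_q\beta)=\Psi(\alpha,\beta)$. On triples, this substitution is the reflection \eqref{eq:refl}.
\end{cor}
\begin{proof}
Theorem \ref{thm:main} applies to both numberings, so both sides are the position of the same pair of components. The function $\alpha_{q+1}-\alpha_q$ is periodic, so $\varepsilon$ is the constant $\alpha_{q+1}(0)-\alpha_q(0)+\lch_q(T(\alpha))$. The same holds for $\beta$, and subtracting gives \eqref{eq:refl}.
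\end{proof}

Our proof of Theorem \ref{thm:main} takes only (B1)--(B3) from \cite{CPY}. So this is a new proof of the invariance established in \cite[\S16]{CPY}.

\section{Greene invariants and Jordan types}

Let $\lambda$ be a partition, and let $I=\{q_1<\dots<q_s\}\subseteq[\ell]$. Move the rows of $\alpha$ indexed by $I$ to the top: apply $R_{q_1-1},\dots,R_1$ in turn, then $R_{q_2-1},\dots,R_2$, and so on. Every step is defined, because a row is only moved past rows that are at least as long. Let $\alpha^I$ be the sum of the first $s$ coordinates of the result. Put
\begin{equation}\label{eq:Gamma}
\Gamma_k(i,j)=\max_{I\subseteq[\ell],\ |I|\leq k}\Bigl(\alpha^I(i)+\beta^{[\ell]\setminus I}(j)\Bigr)-\beta^{[\ell]}(j).
\end{equation}

\begin{thm}\label{thm:formula}
Let $w=\Psi(\alpha,\beta)$. The largest size of a union of $k$ chains in the $(i,j)$-quadrant of $w$ is $\Gamma_k(i,j)$. In particular $N_w=\Gamma_\ell$, and if $|\lambda|=n$ then
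\[
w(i)=\min\{j:\Gamma_\ell(i,j)=\Gamma_\ell(i-1,j)\}.
\]
\end{thm}

\begin{ex}
Take the example of \cite[\S4.2]{CPY}. There $n=7$, $P=(1457\,|\,36\,|\,2)$, $Q=(2357\,|\,14\,|\,6)$, $\rho=(2,0,1)$ and $w=[1,6,9,7,10,5,11]$. With $\alpha(0)=\rho$ and $\beta(0)=0$ we find
\[
\begin{array}{c|cccccccc}
I&\varnothing&1&2&3&12&13&23&123\\\hline
\alpha^I(3)&0&4&2&2&5&5&3&6\\
\beta^{[3]\setminus I}(0)&0&1&1&0&1&0&0&0
\end{array}
\]
So $\Gamma_1(3,0)=5$ and $\Gamma_2(3,0)=\Gamma_3(3,0)=6$. The $(3,0)$-quadrant of $w$ reads $2,3,4,1,6,9$, which has shape $(5,1)$.
\end{ex}

\begin{thm}\label{thm:jordan}
Fix $i,j\in\Z$.
\begin{enumerate}
\item Let $\gamma$ be as in Theorem \ref{thm:main} and let $w=\Psi(\alpha,\beta)$. For $(L,M)$ in a dense open subset of $X_\alpha\times X_\beta$, the Jordan type of $\gamma$ on $L_i/(L_i\cap M_j)$ is $\sh_w(i,j)$.
\item Let $\Bbbk=\CC$ and let $L,M$ be in position $w\in\W$. For generic $y\in\n_w$, the Jordan type of $y$ on $L_i/(L_i\cap M_j)$ is $\sh_w(i,j)$.
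\end{enumerate}
\end{thm}

Up to the convention for drawing $w$, the partitions $\sh_w(i,j)$ form the growth diagram of Huang and Zhang, and part (2) is the interpretation conjectured in \cite[\S1]{HZ}. It holds for all $(i,j)$ at once outside countably many hypersurfaces. Both theorems are proved in Section \ref{sec:shadow}.

\part{Proofs.}

\section{Components}

\subsection{Splitting off one eigenspace}\label{sec:ext}
The following notation is used throughout Part 2. Let $\gamma$ be framed and minimal. Put $m=\lambda_1$, $V'=V_2\oplus\dots\oplus V_\ell$, $\alpha'=(\alpha_2,\dots,\alpha_\ell)$ and $a_k=\min\{i:\alpha_1(i)\geq k\}$. Choose $v_k\in V_1=K$, $k\in\Z$, with $\ord v_k=-k$ and $tv_k=v_{k-m}$. Then $v_{k-m+1},\dots,v_k$ is a $\Bbbk[[t]]$-basis of $x^{-k}O$.

For $\phi\in\Hom_F(V_1,V')$ put $\partial\phi=\gamma\phi-\phi\gamma$. Up to sign, the determinant of $\partial$ on $\Hom_F(V_1,V_q)$ is the resultant of $\chi_1$ and $\chi_q$. In $\Bbbk[[x,t]]$ each $\chi_q$ is a unit times $t-f_q(x)$, so this resultant has valuation $\dim\Bbbk[[x,t]]/(\chi_1,\chi_q)=\ord(f_1-f_q)$. By \eqref{eq:minimal}, $\partial$ is invertible and
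\begin{equation}\label{eq:det}
\val\det\partial=\sum_{q>1}\min(m,\lambda_q).
\end{equation}
For $L'\in X_{\alpha'}$ define a lattice $H(L')$ and flags $L^\phi$ by
\[
H(L')=\{\phi:\phi(x^{-k}O)\subseteq L'_{a_k}\text{ for all }k\},\qquad
L^\phi_i=L'_i+\{v+\phi(v):v\in x^{-\alpha_1(i)}O\}.
\]
To check that $\phi\in H(L')$, it is enough to check $\phi(v_k)\in L'_{a_k}$ for $m$ consecutive values of $k$.

\begin{lemma}\label{lem:fiber}
The fiber over $L'$ of the map $X_\alpha\to X_{\alpha'}$, $L\mapsto L\cap V'$, consists of the flags $L^\phi$ with $\partial\phi\in H(L')$. Moreover $L^\phi=L^\psi$ if and only if $\phi-\psi\in H(L')$.
\end{lemma}
\begin{proof}
Given $L$ in the fiber, lift each $v_k$, $k\in[m]$, to a vector $v_k+\phi(v_k)\in L_{a_k}$. Then $L=L^\phi$. The identity $\gamma(v+\phi v)=(\gamma v+\phi\gamma v)+(\partial\phi)v$ shows that $L^\phi$ is $\gamma$-stable exactly when $\partial\phi\in H(L')$. The last claim is immediate from the definitions.
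\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:components}]
The spaces $\partial^{-1}H(L')/H(L')$ form a vector bundle over $X_{\alpha'}$ whose rank is \eqref{eq:det}. By the lemma its total space maps bijectively onto $X_\alpha$. Irreducibility and the dimension follow by induction on $\ell$.

An irreducible subvariety of $\Fl_\gamma$ meets only finitely many $X_\alpha$, so it lies in the closure of one of them. The $X_\alpha$ are disjoint and have equal dimensions. Hence their closures are distinct and are exactly the components.
\end{proof}

\subsection{A key lemma}
The next lemma explains why the longest row must come first.

\begin{lemma}\label{lem:key}
Suppose $m\geq\lambda_q$ for all $q$. Let $(D_k)_{k\in\Z}$ be an increasing sequence of lattices in $V'$ with
\[
\gamma D_k\subseteq D_{k-1},\qquad tD_k=D_{k-m},\qquad L'_{a_k}\subseteq D_{k-1}.
\]
If $\partial\phi\in H(L')$, then $\phi(x^{-k}O)\subseteq D_k$ for all $k$.
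\end{lemma}
\begin{proof}
Let $H^s=\{\phi:\phi(x^{-k}O)\subseteq D_{k-s}\text{ for all }k\}$. Evaluation at $v_1,\dots,v_m$ identifies $H^s$ with $\bigoplus_{k\in[m]}D_{k-s}$. Hence
\[
\dim H^0/H^1=\dim D_m/D_0=\dim_FV'.
\]
We have $\partial H^0\subseteq H^1$, and $\dim H^0/\partial H^0=\dim_FV'$ by \eqref{eq:det}. Therefore $\partial H^0=H^1\supseteq H(L')$. Since $\partial$ is injective, $\phi\in H^0$.
\end{proof}

\subsection{The case of two eigenspaces}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{prop:swap}]
The exchange affects only the coordinates $q$ and $q+1$ of the label of a flag. Both before and after it, these coordinates depend only on the flag induced on
\[
(V_q\oplus\dots\oplus V_\ell)/(V_{q+2}\oplus\dots\oplus V_\ell).
\]
Passing to that flag is a morphism $X_\alpha\to X_{(\alpha_q,\alpha_{q+1})}$, and direct sums show that it is onto. So we may assume $\ell=2$ and $q=1$. The sum of the two coordinates is unchanged by the exchange. It thus suffices to show, for each $i$, that a generic $L\in X_\alpha$ satisfies
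\begin{equation}\label{eq:pr2}
\pr_2L_i=x^{-\alpha_1(i)-\varepsilon(i)}O .
\end{equation}

Here $L'_i=x^{-\alpha_2(i)}O$. Put
\[
D_k=\sum_{s\geq0}x^sL'_{a_{k+1+s}} .
\]
Since $\lambda_2\leq m$, the term with index $s+m$ lies inside the term with index $s$. So $D_k$ is a lattice, and the hypotheses of Lemma \ref{lem:key} hold. Let $E_k$ be the $O$-module generated by all $\phi(x^{-k}O)$ with $\partial\phi\in H(L')$. The lemma gives $E_k\subseteq D_k$. We claim that equality holds.

Fix $k$, and let $e$ generate $L'_{a_k}$ over $O$. Define $\phi$ on a $\Bbbk[[t]]$-basis of $x^{1-k}O$ by
\[
\phi(x^{1-k+r})=x^re,\qquad 0\leq r<m.
\]
Then $\phi(x^{1-k}O)\subseteq L'_{a_k}$, and $\partial\phi$ kills the basis vectors with $r<m-1$. On the last one,
\[
(\partial\phi)(x^{m-k})=x^me-\phi(x^{m+1-k})\in x^mL'_{a_k}+tL'_{a_k}=L'_{a_{k-m}}.
\]
So $\partial\phi\in H(L')$, and therefore $L'_{a_k}\subseteq E_{k-1}$. Next, the identity $x\psi(v)=\psi(xv)+(\partial\psi)v$, valid for every $\psi$, gives $xE_k\subseteq E_{k-1}+L'_{a_k}=E_{k-1}$. Hence $E_k\supseteq x^sE_{k+s}\supseteq x^sL'_{a_{k+1+s}}$ for all $s\geq0$, which proves the claim.

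Now take $k=\alpha_1(i)$. The lattice $\pr_2L^\phi_i$ is generated by $L'_i\subseteq D_k$ and $\phi(x^{-k}O)$. As $D_k$ has rank one over $O$, the claim shows that $\pr_2L_i^\phi=D_k$ for $\phi$ outside a proper subspace of $\partial^{-1}H(L')$.

Finally, the largest $j$ with $\alpha_1(j)=k+s$ is $a_{k+1+s}-1$, and $\alpha_2$ does not jump at $a_{k+1+s}$. So $D_k=\sum_{j\geq i}x^{\alpha_1(j)-\alpha_1(i)}L'_j$, which is the right side of \eqref{eq:pr2}.
\end{proof}

\section{Independence of the operator}

From now on $\lambda$ is a partition. Let $J_k(A,B)$ be the total size of the $k$ largest Jordan blocks of $x$ on $A/(A\cap B)$, where $A,B$ are $O$-lattices in $K^\ell$. We compute it through valuations of minors, in the spirit of Kamnitzer's work on Mirkovi\'c--Vilonen cycles and on hives \cite{Ka1,Ka2}.

\begin{prop}\label{prop:J}
For all $(L,M)\in X_\alpha\times X_\beta$ we have $J_k(L_i,M_j)\leq\Gamma_k(i,j)$. For given $i,j,k$, equality holds on a dense open subset.
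\end{prop}
\begin{proof}
For an $O$-lattice $A$, let $\deg A$ be $-\ord$ of the determinant of a basis. If the eigenspaces indexed by $I$ are numbered first, then $\deg\pr_IL_i$ is the sum of the first $|I|$ coordinates of the label of $L$ at $i$. So Proposition \ref{prop:swap} gives $\deg\pr_IL_i=\alpha^I(i)$ for generic $L\in X_\alpha$. By semicontinuity of rank, $\deg\pr_IL_i\leq\alpha^I(i)$ on all of $X_\alpha$. The same holds for $M$ and $\beta$.

Let $A=L_i$ and $B=M_j$. Choose a basis $u_1,\dots,u_\ell$ of $B$ and integers $\nu_1\geq\dots\geq\nu_\ell$ such that the $x^{-\nu_q}u_q$ form a basis of $A$. The Jordan blocks have sizes the positive $\nu_q$, so
\[
J_k(A,B)=\max_{0\leq s\leq\min(k,\ell)}(\nu_1+\dots+\nu_s).
\]
Expanding in these bases shows that
\[
\nu_1+\dots+\nu_s+\deg B=\max_{\mathbf a\in A^s,\ \mathbf b\in B^{\ell-s}}\bigl(-\ord\det(\mathbf a,\mathbf b)\bigr),
\]
and here $\deg B=\beta^{[\ell]}(j)$.

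Let $\theta$ belong to the diagonal torus $(\Bbbk^\times)^\ell$, and write $\Delta_I$ for the minor in rows $I$. Laplace expansion gives
\begin{equation}\label{eq:laplace}
\det(\mathbf a,\theta\mathbf b)=\sum_{|I|=s}\pm\,\Delta_I(\mathbf a)\,\Delta_{[\ell]\setminus I}(\mathbf b)\prod_{q\notin I}\theta_q .
\end{equation}
The maximum of $-\ord\Delta_I(\mathbf a)$ is $\deg\pr_IA$, and similarly for $B$. Taking $\theta=1$ proves the inequality.

For the equality, take a dense open set in $X_\alpha\times X_\beta$ on which $J_k(L_i,M_j)$ is constant and all the degrees have their generic values. Let $(L,M)$ be a point of it. The torus preserves $X_\beta$, so $(L,\theta M)$ stays in the open set for generic $\theta$. Choose $I$ attaining the maximum in \eqref{eq:Gamma}, and choose $\mathbf a,\mathbf b$ attaining $\deg\pr_IA$ and $\deg\pr_{[\ell]\setminus I}B$. Different terms of \eqref{eq:laplace} carry different monomials in $\theta$. So for generic $\theta$ the leading coefficient of the term indexed by $I$ does not cancel, and $J_k(A,\theta B)\geq\Gamma_k(i,j)$.
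\end{proof}

Taking $k=\ell$ and using \eqref{eq:rank}, we obtain
\begin{equation}\label{eq:indep}
N_{\pos(X_\alpha,X_\beta)}=\Gamma_\ell .
\end{equation}
In particular $\pos(X_\alpha,X_\beta)$ depends neither on $\gamma$ nor on $\Bbbk$.

\section{Proof of the main theorem}

In this section $w'=\Psi(\alpha',\beta')$, and $S=S_1$ is the stream with balls $(a_k,b_k)$, where $b_k=\min\{j:\beta_1(j)\geq k\}$. Thus $w=\bk_S(w')$ equals $\Psi(\alpha,\beta)$. Let $d$ be the backward numbering of $w'$ and $\tilde d$ the induced numbering of $w$. We define $H(M')$ and $M^\psi$ like $H(L')$ and $L^\phi$, with $\beta$ in place of $\alpha$.

\subsection{The backward step as an extension}
Suppose that $(L',M')\in X_{\alpha'}\times X_{\beta'}$ is in position $w'$, with adapted basis $(e_c)$. Let $D_k$ be the span of the $e_c$ with $d(c)\leq k$, and let $H^0=\{\phi:\phi(v_k)\in D_k\text{ for all }k\}$.

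By (B1) we have $\gamma D_k\subseteq D_{k-1}$ and $tD_k=D_{k-m}$. A ball in a row $\leq a_k$ or in a column $\leq b_k$ has $d\leq d_0<k$, so $L'_{a_k}+M'_{b_k}\subseteq D_{k-1}$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:H0}
(L^\phi,M^\psi)\in X_\alpha\times X_\beta\quad\Longrightarrow\quad\phi,\psi\in H^0 .
\end{equation}
For $\phi,\psi\in H^0$, let $z_c$ be the coefficient of $e_c$ in $(\phi-\psi)(v_{d(c)})$. It depends only on the translation class of $c$.

\begin{lemma}\label{lem:zigzag}
Let $\phi,\psi\in H^0$. If all $z_c$ are nonzero, then $\pos(L^\phi,M^\psi)=w$, and there is an adapted basis $(g_c)_{c\in\B_w}$ with $\pr_1g_c=v_{\tilde d(c)}$. In all cases $N_{\pos(L^\phi,M^\psi)}\leq N_w$.
\end{lemma}
\begin{proof}
Assume that all $z_c\neq0$, and fix $k$. Let $c_s=(i_s,j_s)$, $s\in[p]$, be the balls numbered $k$, with $i_0=a_k$ and $j_{p+1}=b_k$ as in Section \ref{sec:bk}.

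Consider a ball $c$ with $d(c)\leq k$. If $c>S^{(k)}$ fails, then $e_c$ lies in $L'_{a_k}$ or in $M'_{b_k}$. If $c>S^{(k)}$, then the chain from (B2) ends at a ball with $d=d_0\geq k$. It therefore passes through some $c_s$, and $c\leq c_s$. Grouping terms accordingly, we can write
\[
(\phi-\psi)(v_k)=u+e'_1+\dots+e'_p+u',\qquad u\in L'_{a_k},\quad u'\in M'_{b_k},
\]
where $e'_s-z_{c_s}e_{c_s}$ lies in the span of the $e_c$ with $c<c_s$. For $0\leq s\leq p$ put
\begin{align*}
g_s&=v_k+\phi(v_k)-u-e'_1-\dots-e'_s\\
&=v_k+\psi(v_k)+u'+e'_{s+1}+\dots+e'_p .
\end{align*}
Since $i_0<\dots<i_p$, the first expression shows that $g_s\in L^\phi_{i_s}\setminus L^\phi_{i_s-1}$. Since $j_{p+1}<\dots<j_1$, the second shows that $g_s\in M^\psi_{j_{s+1}}\setminus M^\psi_{j_{s+1}-1}$. Attach $g_s$ to the ball $(i_s,j_{s+1})$ of $w$. Doing so for $k\in[m]$ and multiplying by powers of $t$ gives the required basis.

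For the last claim, define $\phi_0\in H^0$ by $\phi_0(v_k)=\sum_{d(c)=k}e_c$. The first part applies to $(\phi+\epsilon\phi_0,\psi)$ for all but finitely many $\epsilon\in\Bbbk$. The dimension in \eqref{eq:rank} can only drop at $\epsilon=0$.
\end{proof}

\subsection{Constructing operators}
It remains to see that the bound is attained. For this we work over $\CC$ and let the operator vary. Give $\n_w$ the topology of coefficientwise convergence. This is also the topology of coefficientwise convergence of matrices over $\CC[[t]]$, in any basis of $L_0$. A polynomial in finitely many coefficients which vanishes on a nonempty open set is zero. Hence every nonempty open set contains elements with any given generic property.

Recall that $\n_w$ is attached to a pair $(L,M)$ in position $w$; all such pairs are isomorphic. Say that $y\in\n_w$ \emph{realizes} $(\alpha,\beta)$ if $y$ is minimal of type $\lambda$ and has a framing in which $L$ and $M$ have labels $\alpha$ and $\beta$.

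\begin{prop}\label{prop:realize}
For $w=\Psi(\alpha,\beta)$ there is a nonempty open set $\U\subseteq\n_w$ all of whose elements realize $(\alpha,\beta)$.
\end{prop}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Take flags $L',M'$ in a space $V'$, in position $w'$ and with adapted basis $(e_c)$. Let $\U'\subseteq\n_{w'}$ be the open set for $(\alpha',\beta')$.

\emph{Step 1: one operator.}
Let $y'\in\U'$ and $\kappa\in\CC^\times$. Put $V_1=\CC((\tau))$ with $t=\tau^m$, $x=\kappa\tau$ and $v_k=\tau^{-k}$. For given $y'$, the operator $\gamma=x\oplus y'$ on $V=V_1\oplus V'$ is minimal for all but finitely many $\kappa$. We consider only such $\kappa$.

Define $\zeta\in\Hom_F(V_1,V')$ by letting $\zeta(v_k)$ be the sum of the $e_c$ over the terminal balls with $d(c)=k-1$. Such a ball has $d_0(c)=k-1$, so $e_c$ lies in $L'_{a_k}$ or in $M'_{b_k}$. Hence $\zeta\in H(L')+H(M')$. As $\partial$ is invertible, there are $\phi,\psi$ with
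\[
\partial\phi\in H(L'),\qquad\partial\psi\in H(M'),\qquad\partial(\phi-\psi)=-\zeta .
\]
By Lemma \ref{lem:fiber}, $(L^\phi,M^\psi)\in X_\alpha\times X_\beta$. By \eqref{eq:H0}, $\delta=\phi-\psi$ lies in $H^0$. The last equation reads
\[
\kappa\,\delta(v_k)-y'\delta(v_{k+1})=\zeta(v_{k+1}).
\]
Take the coefficient of $e_c$, where $d(c)=k$. Since $\delta(v_{k+1})\in D_{k+1}$ and $d$ is monotone, we get
\[
\kappa z_c-\sum_{c'>c,\ d(c')=d(c)+1}y'_{c,c'}\,z_{c'}=
\begin{cases}1&\text{if $c$ is terminal,}\\0&\text{otherwise.}\end{cases}
\]
This is a finite linear system $(\kappa-A)z=\mathbf e$ indexed by translation classes.

The entries of $(\kappa-A)^{-1}\mathbf e$ are rational functions of $\kappa$ and of finitely many $y'_{c,c'}$. None of them is identically zero. Indeed, if all $y'_{c,c'}=1$ and $\kappa$ is real and large, then every entry of $\sum_s\kappa^{-s-1}A^s\mathbf e$ is positive by (B2). So we can choose first $y'\in\U'$ and then $\kappa$ in such a way that all $z_c\neq0$.

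By Lemma \ref{lem:zigzag}, the pair $(L,M)=(L^\phi,M^\psi)$ is in position $w$. It has an adapted basis $(g_c)$ with $\pr_1g_c=\tau^{-\tilde d(c)}$. We use this pair to define $\n_w$. Then $\gamma$ realizes $(\alpha,\beta)$.

\emph{Step 2: perturbing the projection.}
In $V\otimes_F\CC((\tau))$ the vector $\tau^{\tilde d(c)}g_c$ depends only on the translation class of $c$, and these vectors form a basis. For $y\in\n_w$, let $Y(y)$ be the matrix of $\tau^{-1}y$ in this basis. Its entries lie in $\CC[[\tau]]$ because $\tilde d$ is monotone.

The map $\pr_1$ is the row vector $(1,\dots,1)$, and it is a left eigenvector of $Y(\gamma)$ with eigenvalue $\kappa$. Modulo $\tau$, an Eisenstein factor $\chi_q$ of degree less than $m$ contributes only the eigenvalue $0$ to $Y(\gamma)$. A factor of degree $m$ contributes the $m$-th roots of the constant term of $-\chi_q(0)/t$. So by minimality $\kappa$ is a simple eigenvalue of $Y(\gamma)\bmod\tau$.

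For $y$ near $\gamma$, the matrix $Y(y)\bmod\tau$ therefore has a simple nonzero eigenvalue near $\kappa$, with a left eigenvector near $(1,\dots,1)$. We normalize eigenvectors to have sum of entries $|\lambda|$. This eigenvalue and eigenvector lift uniquely to $\CC[[\tau]]$: at each order in $\tau$ one solves a linear system with the same invertible matrix. We obtain $\kappa_y\in\CC[[\tau]]^\times$ and an $F$-linear map $\xi_y:V\to\CC((\tau))$ with
\[
\xi_y\circ y=\tau\kappa_y\,\xi_y,\qquad \xi_y(g_c)=\sum_{s\geq0}\xi_{c,s}\,\tau^{s-\tilde d(c)},\qquad\xi_{c,0}\neq0 .
\]
Each $\xi_{c,s}$ is continuous in $y$, and $\xi_\gamma=\pr_1$.

\emph{Step 3: moving it back.}
By (B3) we can choose for each $c\in\B_w$ a ball $\pi(c)<c$ with $\tilde d(\pi(c))=\tilde d(c)-1$, compatibly with translation. Define
\[
h_yg_c=\sum_{s\geq0}\xi_{c,s}\,g_{\pi^s(c)} .
\]
Then $h_y$ is an automorphism of $V$ preserving $L$ and $M$. It is continuous in $y$, and we have $h_\gamma=1$ and $\pr_1\circ h_y=\xi_y$. So $\tilde y=h_yyh_y^{-1}\in\n_w$ satisfies
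\[
\pr_1\circ\,\tilde y=\tau\kappa_y\pr_1 .
\]
In particular $\tilde y$ preserves $V'$. Its restriction to $V'$ lies in $\n_{w'}$, is continuous in $y$, and equals $y'$ at $y=\gamma$. For $y$ near $\gamma$ the restriction thus lies in $\U'$ and realizes $(\alpha',\beta')$.

On $V/V'=\CC((\tau))$ the operator $\tilde y$ is multiplication by the uniformizer $\tau\kappa_y$. Its characteristic polynomial there is Eisenstein of degree $m$. No factor of degree $m$ coming from $V'$ has the same constant term modulo $t^2$, since $\kappa_y\bmod\tau$ is a simple eigenvalue. Hence $\tilde y$ is minimal of type $\lambda$, and $V'$ is the sum of its last $\ell-1$ eigenspaces.

The image of $L_i$ in $V/V'$ is $\tau^{-\alpha_1(i)}\CC[[\tau]]=(\tau\kappa_y)^{-\alpha_1(i)}\CC[[\tau]]$, and similarly for $M_j$. So $\tilde y$ realizes $(\alpha,\beta)$. Since $h_y$ preserves both flags, so does $y$.
\end{proof}

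\subsection{Conclusion}\label{sec:mainproof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:indep} we must prove the identity $\Gamma_\ell=N_w$. It involves neither $\gamma$ nor $\Bbbk$, so we may work over $\CC$ and use different operators for the two inequalities. We argue by induction on $\ell$; the case $\ell=0$ is trivial.

Take any framed minimal $\gamma$ of type $\lambda$. By induction and Lemma \ref{lem:fiber}, a generic $(L,M)\in X_\alpha\times X_\beta$ has $\pos(L\cap V',M\cap V')=w'$. Then \eqref{eq:H0} and Lemma \ref{lem:zigzag} give $\Gamma_\ell\leq N_w$.

By Proposition \ref{prop:realize}, for some $\gamma$ there is a pair in $X_\alpha\times X_\beta$ in position $w$. Proposition \ref{prop:J} applied to this pair gives $N_w\leq\Gamma_\ell$.
\end{proof}

\section{Shadow lines}\label{sec:shadow}

The \emph{depth} of a ball $c$ of $w$ is the largest size of an antichain whose southwest end is $c$. It is translation invariant and at most $n$. The balls of one depth form a stream. For any two consecutive balls $(p,q)<(p',q')$ of such a stream, place a ball at $(p',q)$. Call the resulting partial permutation $w^\flat$.

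A quadrant contains every ball northeast of each of its members, so depths can be computed inside it. It contains $(p',q)$ exactly when it contains both $(p,q)$ and $(p',q')$. Thus, within each quadrant, $w\mapsto w^\flat$ is one step of Viennot's construction with the light coming from the northeast. A step of the usual construction deletes the first row of the shape \cite{Vi}, \cite[\S4.2]{Fu}, and taking a mirror image transposes the shape. Therefore
\begin{equation}\label{eq:viennot}
\sh_{w^\flat}(i,j)\ \text{ is }\ \sh_w(i,j)\ \text{ with its first column deleted.}
\end{equation}
Let $\mathbf 1=(1,\dots,1)$. The next lemma says that $\flat$ is a translation on weights. Related shadow line dynamics on a cylinder have been studied by other methods in \cite{IMS,IMSS}.

\begin{lemma}\label{lem:flat}
We have $\Psi(\alpha-\mathbf1,\beta)=\Psi(\alpha,\beta)^\flat$.
\end{lemma}
\begin{proof}
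Work over $\CC$, put $w=\Psi(\alpha,\beta)$ and $w^-=\Psi(\alpha-\mathbf1,\beta)$, and fix $i,j$. Let $C$ be a largest antichain in the $(i,j)$-quadrant of $w$. By \eqref{eq:viennot}, $N_{w^\flat}(i,j)=N_w(i,j)-|C|$.

The balls of the quadrant index a basis of $L_i/(L_i\cap M_j)$. Consider the span of those which are $\leq$ some member of $C$. Every $y\in\n_w$ maps it into the span of the same balls with $C$ removed. So the rank of $y$ on $L_i/(L_i\cap M_j)$ is at most $N_{w^\flat}(i,j)$. The operator sending each ball to the preceding ball of the same depth has exactly $|C|$ Jordan blocks there. So this rank is attained, and hence it is attained by generic $y$.

For invertible $y\in\n_w$, the rank equals $\dim yL_i/(yL_i\cap M_j)$. Also, a framed minimal $\gamma$ maps $X_\alpha$ isomorphically onto $X_{\alpha-\mathbf1}$. Applying Theorem \ref{thm:main} to $(L,M)$ and $(\gamma L,M)$, for a generic pair in $X_\alpha\times X_\beta$, gives $N_{w^-}(i,j)\leq N_{w^\flat}(i,j)$.

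Conversely, choose $y\in\U$ of rank $N_{w^\flat}(i,j)$. For this operator $(yL,M)\in X_{\alpha-\mathbf1}\times X_\beta$. Theorem \ref{thm:main} and Proposition \ref{prop:J} give $N_{w^\flat}(i,j)\leq N_{w^-}(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:jordan}]
Let $(L,M)$ be generic in $X_\alpha\times X_\beta$. The rank of $\gamma^s$ on $L_i/(L_i\cap M_j)$ is $\dim\gamma^sL_i/(\gamma^sL_i\cap M_j)$. By Theorem \ref{thm:main} this equals $N_{\Psi(\alpha-s\mathbf1,\beta)}(i,j)$. By Lemma \ref{lem:flat} and \eqref{eq:viennot}, it is the number of boxes of $\sh_w(i,j)$ outside the first $s$ columns. This proves Theorem \ref{thm:jordan}(1). Comparing with Proposition \ref{prop:J} proves the first claim of Theorem \ref{thm:formula}. The formula for $w(i)$ holds because $N_w(i,j)=N_w(i-1,j)$ exactly when $w(i)\leq j$.

For Theorem \ref{thm:jordan}(2), write $w=\Psi(\alpha,\beta)$ using Theorem \ref{thm:CPY}. The ranks of the powers of $y$ are largest for generic $y$. So there is a generic Jordan type $\nu$, and it dominates every type that occurs in $\n_w$. By part (1) it dominates $\sh_w(i,j)$. On the other hand $\nu$ occurs for some $y\in\U$, so by Proposition \ref{prop:J} and Theorem \ref{thm:formula} it is dominated by $\sh_w(i,j)$.
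\end{proof}

\section{Necessity of minimality}\label{sec:converse}

Let $\Bbbk=\CC$ and $|\lambda|=n$. Let $\sigma_1\leq\dots\leq\sigma_n$ be the sequence in which each row $q$ contributes $\lambda_q$ copies of $1/\lambda_q$. An operator is minimal of type $\lambda$ if and only if its eigenvalues have valuations $\sigma_1,\dots,\sigma_n$ and pairwise distinct leading terms. Indeed, if this holds, an eigenvalue of valuation $1/m$ is determined among the eigenvalues by its leading term. It thus has exactly $m$ conjugates, and its minimal polynomial is Eisenstein. The rest of the equivalence is immediate.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Write $w=\Psi(\alpha,\beta)$, with $\alpha,\beta$ of shape $\lambda$. For $y\in\n_w$ let $p_k(y)$ be the $k$-th elementary symmetric function of the eigenvalues. Each coefficient of the power series $p_k(y)$ is a polynomial in finitely many $y_{c,c'}$. The inequalities
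\begin{equation}\label{eq:newton}
\val p_k(y)\geq\sigma_1+\dots+\sigma_k\qquad(k\in[n])
\end{equation}
hold on $\U$, and hence on all of $\n_w$. Given these inequalities, $y$ is minimal of type $\lambda$ exactly when the coefficients at the vertices of the Newton polygon with slopes $\sigma_k$ are nonzero and the polynomials attached to its edges have simple roots. This is the nonvanishing of a polynomial in finitely many coefficients, and it holds on $\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Corollary \ref{cor:cells} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2). After adding $zt$ for a general $z$, the eigenvalues $y_1,\dots,y_n$ of $\gamma$ have valuations $0<s_1\leq\dots\leq s_n\leq1$.

Let $b$ be the number of irreducible factors of the characteristic polynomial. Let $\Lambda\cong\Z^b$ act by powers of $t$ on the corresponding summands of $V$. By \cite[\S\S3, 4]{KL}, $\Lambda$ has finitely many orbits on the components of $\Fl_\gamma$, and all components have the same dimension. By \cite{Be},
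\begin{equation}\label{eq:dim}
2\dim\Fl_\gamma=\sum_{i\neq j}\val(y_i-y_j)-(n-b).
\end{equation}

First we show that $b\geq\ell$. Put $\|w\|=\max_i|w(i)-i|$. Up to $\Lambda$, each pair of components is $(X,gY)$ with $g\in\Lambda$ and $X,Y$ in a fixed finite set. If $\|\pos(L,M)\|\leq B$, then $L_{-B}\subseteq M_0\subseteq L_B$. So $\|\pos(X,gY)\|\leq B$ forces the exponents of $g$ to be at most a constant times $B$ in absolute value, for $B\geq1$. The number of positions with $\|w\|\leq B$ is therefore at most a constant times $B^b$.

On the other hand, Theorem \ref{thm:main} shows that $\|\Psi(P,Q,\rho)\|$ is at most a constant times $1+\max|\rho_q|$, since changing $\rho$ moves one component by diagonal powers of $x$. The fibers of $\Psi$ have at most $\ell!$ elements. So for large $B$ the number of $w\in\cell_\lambda$ with $\|w\|\leq B$ is at least a positive constant times $B^\ell$. Hence $b\geq\ell$.

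Next, $\cell_\lambda$ contains the longest element of the Young subgroup of $S_n$ whose block sizes are the column lengths of $\lambda$. Its length is $n(\lambda)=\sum_{p<q}\lambda_q$. If it equals $\pos(X,Y)$, then a dense subset of $X$ lies in a Schubert cell of that dimension. Thus $\dim\Fl_\gamma\leq n(\lambda)$. Also $\gamma\in\n_w$ for some $w\in\cell_\lambda$, so \eqref{eq:newton} and convexity give $s_1+\dots+s_k\geq\sigma_1+\dots+\sigma_k$ for all $k$. Therefore
\[
\sum_{i\neq j}\val(y_i-y_j)\ \geq\ \sum_{i\neq j}\min(s_i,s_j)=2\sum_{k<n}(s_1+\dots+s_k)\ \geq\ 2\sum_{k<n}(\sigma_1+\dots+\sigma_k)=2n(\lambda)+n-\ell .
\]
With \eqref{eq:dim} this gives $2n(\lambda)\geq2\dim\Fl_\gamma\geq2n(\lambda)+b-\ell$. Since $b\geq\ell$, equality holds throughout.

Hence $s_k=\sigma_k$ for $k<n$. Both $\sum s_k$ and $\sum\sigma_k$ are integers, and $s_n,\sigma_n\in(0,1]$, so $s_n=\sigma_n$ as well. Finally $\val(y_i-y_j)=\min(s_i,s_j)$ for $i\neq j$, so the leading terms of the eigenvalues are distinct. Thus $\gamma$ is minimal of type $\lambda$.
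\end{proof}

\end{document}
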